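\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\St}[1][2]{\mathbb S^{#1}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\hf}{\tfrac12}
\newcommand{\ang}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{The Ghys--Margulis alternative in higher dimensions, and a fixed point
characterisation of the groups without free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\emph{Let $G$ be a group that acts by homeomorphisms on a sphere of dimension at
least two, or more generally on a unicoherent Peano continuum. We show that either
$G$ contains a non-abelian free subgroup or it preserves a quasi-state, and we
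determine exactly when an invariant quasi-state exists. It follows that a countable
group has no non-abelian free subgroup if and only if each of its actions on the
Hilbert cube preserves a quasi-state. We also prove Ghys's alternative in its
original form, with an invariant probability measure, for the groups that contain a
Morse--Smale diffeomorphism. Finally, we recover the theorem of Duchesne and Monod
on groups that act on dendrites.}
\end{abstract}

\section{Introduction}\label{sec:intro}

A group is amenable if and only if each of its actions on a compact space preserves
a Borel probability measure~\cite{D}. If the group is countable, it suffices to
consider the actions on the Hilbert cube $Q=[0,1]^{\N}$~\cite{BF}. An amenable group
cannot contain the free group $\F$ of rank two. The converse, known as von Neumann's
problem, was disproved by Ol'shanskii~\cite{Ol}. Geometric and measurable versions
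of the converse, in which the notion of subgroup is relaxed, were later obtained by
Whyte~\cite{W} and by Gaboriau and Lyons~\cite{GL}.

For actions on certain spaces, free subgroups are nevertheless the only obstruction
to the existence of an invariant measure. The first result of this kind was
conjectured by Ghys as a substitute for the Tits alternative~\cite{T}.

\begin{thm}[\cite{M}]\label{th:margulis}
A group of homeomorphisms of $\St[1]$ contains $\F$ or preserves a Borel probability
measure.
\end{thm}

Recall that a \emph{continuum} is a non-empty, compact, connected, metrisable space,
that a \emph{Peano continuum} is a locally connected continuum, and that a
\emph{dendrite} is a Peano continuum that contains no simple closed curve. Duchesne
and Monod proved the following analogue of Theorem~\ref{th:margulis}, and extended
the alternative to local dendrites.

\begin{thm}[\cite{DM}]\label{th:dm}
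A group that acts on a dendrite contains $\F$ or has an orbit consisting of at most
two points.
\end{thm}

Similar alternatives hold for minimal actions on totally regular curves~\cite{SXY},
for locally monotonic homeomorphisms of compact subsets of the line~\cite{MM}, and
for almost automorphisms of trees~\cite{GV}. In all of these results, the space has
dimension at most one. Ghys conjectured that the alternative also holds for groups
of diffeomorphisms of compact manifolds (see~\cite{Fi}). Two questions thus arise.
What does a group without free subgroups preserve when it acts on a space of higher
dimension? And is there a fixed point property that characterises these groups, in
the way that invariant measures characterise the amenable groups? We answer the
second question, and we answer the first for a class of spaces that includes the
spheres of dimension at least two. Both answers involve Aarnes's non-linear
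integrals, whose definition we now recall.

Let $X$ be a continuum. A \emph{quasi-state} on $X$ is a map
$\zeta\colon C(X,\R)\to\R$ such that $\zeta(1)=1$, $\zeta(f)\geq 0$ if $f\geq 0$,
and $\zeta$ is linear on each closed unital subalgebra generated by a single
function. A \emph{topological measure} on $X$ is a function $\mu$ with values in
$[0,1]$, defined on the open subsets and on the closed subsets of $X$, that
satisfies the following conditions, where $K$ and $L$ are closed and $U$ is open:
\begin{enumerate}[(T1)]
\item $\mu(X)=1$, and $\mu(K)+\mu(X\setminus K)=1$.
\item if $K\subset L$ then $\mu(K)\leq\mu(L)$.
\item if $K\cap L=\varnothing$ then $\mu(K\cup L)=\mu(K)+\mu(L)$.
\item $\mu(U)=\sup\{\mu(K)\mid \text{$K\subset U$, $K$ closed}\}$.
\end{enumerate}
By Aarnes's representation theorem~\cite{A1}, if $\mu$ is a topological measure and
$f\in C(X,\R)$ then $f_*\mu$ extends to a Borel probability measure on $\R$, and the
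formula $\zeta(f)=\int t\,d(f_*\mu)(t)$ defines a bijection between topological
measures and quasi-states. This bijection commutes with homeomorphisms, so a group
preserves a quasi-state if and only if it preserves a topological measure. The
linear quasi-states correspond to the Borel probability measures. There are many
others, such as the median quasi-state of $\St$, which plays an important r\^ole in
symplectic topology~\cite{EP}. A topological measure is \emph{simple} if it takes
only the values $0$ and $1$.

The continuum $X$ is \emph{unicoherent} if $A\cap B$ is connected whenever $A$ and
$B$ are subcontinua whose union is $X$. A Peano continuum is unicoherent if and only
if every continuous map from it to $\St[1]$ is null-homotopic~\cite[\S57]{K}. All of
our actions are by homeomorphisms, and they need not be faithful. Our main result is
the following.

\begin{thm}\label{th:main}
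Let $G$ be a group that acts on a unicoherent Peano continuum $X$. Then $G$ contains
$\F$, or it preserves a topological measure on $X$ with values in $\{0,\hf,1\}$. In
the latter case, $G$ preserves a quasi-state.
\end{thm}

\begin{rems}\mbox{}
\begin{enumerate}[(a)]
\item The theorem applies to every compact, connected manifold whose first Betti
number is zero, and in particular to $\St[n]$ for all $n\geq 2$. It also applies to
dendrites and to $Q$. No regularity, minimality or finite generation is assumed.
\item The value $\hf$ is needed. Let $G$ be the infinite dihedral group generated by
the maps $z\mapsto 2z$ and $z\mapsto 1/z$ of the Riemann sphere. The discs
$\{|z|<2\}$ and $\{|z|>4\}$ are disjoint, and each of them covers the sphere
together with one of its translates. By Remarks~\ref{rem:basic} below, both have
measure $\hf$ for every invariant topological measure.
\item One cannot replace `topological measure' by `Borel probability measure' in the
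statement. Indeed, by~\cite{BF}, Ol'shanskii's groups act on $Q$ without an
invariant Borel probability measure.
\item For the same reason, the method does not settle Ghys's conjecture in its
original form. Nor does it apply to manifolds whose first Betti number is positive.
We obtain the original form only under the additional hypothesis of
Theorem~\ref{th:ms}.
\end{enumerate}
\end{rems}

In fact, the actions that preserve a quasi-state may be described completely. We say
that an open subset $U$ of $X$ is \emph{flippable} if $U\cup gU=X$ for some
$g\in G$, and that a subset $L$ of $X$ is \emph{thrice displaceable} if there exist
$h_1,h_2,h_3\in G$ such that $h_1L$, $h_2L$ and $h_3L$ are pairwise disjoint.

\begin{thm}\label{th:equiv}
Let $G$ be a group that acts on a unicoherent Peano continuum $X$. The following
conditions are equivalent:
\begin{enumerate}[(a)]
\item $G$ preserves a quasi-state.
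\item $G$ preserves a topological measure with values in $\{0,\hf,1\}$.
\item every subgroup of $G$ generated by two elements preserves a quasi-state.
\item $X$ does not contain three pairwise disjoint flippable open sets.
\item every continuous map from $X$ to a compact metric space of dimension at most
one has a fibre that is not thrice displaceable.
\end{enumerate}
If these conditions do not hold then $G$ contains $\F$.
\end{thm}

Condition~(e) makes no mention of quasi-states. It shows, for example, that if a
group without free subgroups acts on $\St[n]$, where $n\geq 2$, then every continuous
real function on $\St[n]$ has a level set of which no three translates are pairwise
disjoint. If the group is \emph{periodic}, meaning that all of its elements are of
finite order, we obtain a counterpart of the non-displaceable fibre theorem of Entov
and Polterovich~\cite{EP}:

\begin{prop}\label{prop:periodic}
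A periodic group that acts on a unicoherent Peano continuum $X$ preserves a simple
topological measure. Further, every continuous map from $X$ to a compact metric space
of dimension at most one has a fibre that meets each of its translates.
\end{prop}

Theorems~\ref{th:main} and~\ref{th:equiv} and Proposition~\ref{prop:periodic} will be
proved in Section~\ref{sec:fibres}. In Section~\ref{sec:cube}, we show that von
Neumann's problem has a positive answer if one keeps the usual notion of subgroup,
and relaxes instead the linearity of the invariant integral:

\begin{thm}\label{th:cube}
Let $G$ be a countable group. The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $G$ does not contain $\F$.
\item every action of $G$ on a unicoherent Peano continuum preserves a quasi-state.
\item every action of $G$ on the Hilbert cube preserves a quasi-state.
\end{enumerate}
\end{thm}

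In Section~\ref{sec:ms}, we return to Borel measures, and we show that a hypothesis
on a single element of the group suffices, in any dimension.

\begin{thm}\label{th:ms}
Let $G$ be a group that acts on a non-empty compact metric space, and suppose that
the chain recurrent set of some element of $G$ is finite. Then $G$ contains $\F$, or
every minimal set of $G$ is finite. In particular, a group of homeomorphisms of a
closed manifold that contains a Morse--Smale diffeomorphism contains $\F$ or
preserves a Borel probability measure.
\end{thm}

The proof of Theorem~\ref{th:main} has two steps. In Section~\ref{sec:flip}, we
construct an invariant weight on open sets that is only required to behave well with
respect to disjoint families and to covers by two sets. The ping-pong argument used
there is modelled on those for trees and cube complexes~\cite{PV,CS}, and the notion
of flipping is adapted from~\cite{CS}. The maximality argument is akin to the
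construction of invariant maximal linked systems in~\cite{BGN}. In
Section~\ref{sec:measure}, we use unicoherence to turn the weight into a topological
measure. This step is a self-contained variant of Aarnes's extension of solid-set
functions~\cite{A2}. As a by-product, we obtain another proof of
Theorem~\ref{th:dm} (see Section~\ref{sec:dendrite}).

\section{Flippable sets and free subgroups}\label{sec:flip}

In this section, $G$ is a group that acts on a continuum $X$. We begin with some
consequences of the definition of a topological measure.

\begin{rems}\label{rem:basic}
Let $\mu$ be a topological measure on $X$, and let $U$ and $V$ be open sets.
\begin{enumerate}[(a)]
\item If $U\cup V=X$ then $\mu(U)+\mu(V)\geq 1$. Indeed, $X\setminus V$ is a closed
subset of $U$, so this follows from~(T1) and~(T4).
\item If $U\cap V=\varnothing$ then $\mu(U\cup V)=\mu(U)+\mu(V)$. This follows
from~(T3) and~(T4), since a closed subset of $U\cup V$ meets each of $U$ and $V$ in a
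closed set.
\item By~(T4), $\mu$ is monotone on open sets. Taking complements in~(T4), we see
that if $K$ is closed then $\mu(K)$ is the infimum of the measures of its open
neighbourhoods.
\end{enumerate}
\end{rems}

Suppose that $U\cup gU=X$. Then $X\setminus gU\subset U$ and
$X\setminus U\subset gU$, and therefore:
\begin{equation}\label{eq:flip}
g(X\setminus U)\subset U\quad\text{and}\quad g^{-1}(X\setminus U)\subset U.
\end{equation}
Conversely, the first of these inclusions implies that $U\cup gU=X$. Note that a
flippable set is non-empty.

\begin{lem}\label{lem:pingpong}
Let $U_1,U_2,U_3$ be pairwise disjoint open sets, and for $i=1,2,3$, let $g_i\in G$
be such that $U_i\cup g_iU_i=X$. Then $H=\ang{g_1g_3^{-1},\,g_2g_3^{-1}}$ is a free
group of rank two that preserves no topological measure on $X$.
\end{lem}

\begin{proof}
In the free group on $x_1,x_2,x_3$, the elements $x_1x_3^{-1}$ and $x_2x_3^{-1}$ are
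part of a basis, so they generate a free subgroup of rank two. Each element of this
subgroup is represented by a word whose exponents are alternately $1$ and $-1$, and
this property is preserved when two adjacent letters are cancelled. So the reduced
form of a non-trivial element is
$x_{i_1}x_{i_2}^{-1}\cdots x_{i_{2r-1}}x_{i_{2r}}^{-1}$, where $r\geq 1$ and
consecutive indices are distinct. Let $h$ be its image in $G$ under
$x_i\mapsto g_i$, and choose $j\notin\{i_1,i_{2r}\}$. By~(\ref{eq:flip}), we have
$g_i^{\pm1}U_l\subset U_i$ whenever $l\neq i$. Thus $hU_j\subset U_{i_1}$, and so
$h\neq 1$. Hence $H$ is free of rank two.

Suppose that $H$ preserves a topological measure $\mu$. Since
$g_iU_i=(g_ig_3^{-1})g_3U_i$, Remarks~\ref{rem:basic}(a) show that
$\mu(U_i)+\mu(g_3U_i)\geq 1$ for $i=1,2,3$. The sets $U_i$ are pairwise disjoint, as
are the sets $g_3U_i$. Summing over $i$ and applying Remarks~\ref{rem:basic}(b), we
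obtain $2\geq 3$, a contradiction.
\end{proof}

By a \emph{weight}, we mean a function $m$ from the set of open subsets of $X$ to
$\{0,\hf,1\}$ that satisfies the following packing and covering conditions:
\begin{enumerate}
\item[(P)] $\sum_i m(U_i)\leq 1$ for every family $(U_i)$ of pairwise disjoint open
sets.
\item[(C)] $m(U)+m(V)\geq 1$ whenever $U\cup V=X$.
\end{enumerate}

\begin{prop}\label{prop:weight}\mbox{}
\begin{enumerate}[(a)]
\item If $X$ does not contain three pairwise disjoint flippable open sets then there
exists a $G$-invariant weight.
\item If $X$ does not contain two disjoint flippable open sets then there exists a
$G$-invariant weight with values in $\{0,1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a collection $\mathcal N$ of open sets \emph{admissible} if it is
$G$-invariant, if it contains every open subset of each of its members, and if no
two of its members, distinct or not, cover $X$. The collection $\{\varnothing\}$ is
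admissible, as is the union of a chain of admissible collections. By Zorn's lemma,
there is a maximal admissible collection $\mathcal N$ containing $\varnothing$. Set:
\begin{equation*}
m(U)=\begin{cases}
0&\text{if $U\in\mathcal N$}\\
1&\text{if $U\cup N=X$ for some $N\in\mathcal N$}\\
\hf&\text{otherwise.}
\end{cases}
\end{equation*}
The first two cases are mutually exclusive since $\mathcal N$ is admissible, and $m$
is $G$-invariant. If $U\cup V=X$ and one of $m(U)$ and $m(V)$ is zero then the other
is equal to $1$. So~(C) holds.

We claim that if $m(U)=\hf$ then $U$ is flippable. Add to $\mathcal N$ all of the
open subsets of the translates of $U$. By maximality, the resulting collection has
two members that cover $X$. They cannot both belong to $\mathcal N$. If
$gU\cup N=X$, where $g\in G$ and $N\in\mathcal N$, then $U\cup g^{-1}N=X$, which
contradicts $m(U)\neq 1$. So two translates of $U$ cover $X$, and the claim follows.

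Now let $(U_i)$ be a family of pairwise disjoint open sets. If $m(U_j)=1$ for some
$j$, choose $N\in\mathcal N$ such that $U_j\cup N=X$. For all $i\neq j$, we then have
$U_i\subset N$, and so $m(U_i)=0$. If no $U_j$ has weight $1$ then by the claim, every
$U_i$ of non-zero weight is flippable and has weight $\hf$. In case~(a), there are at
most two such sets, so~(P) holds. In case~(b), we have shown that at most one of the
$U_i$ has non-zero weight. So~(P) and~(C) remain valid if we replace the value $\hf$
by $1$ throughout.
\end{proof}

\section{The construction of the invariant topological measure}\label{sec:measure}

In this section, $X$ is a unicoherent Peano continuum. Our aim is to prove the
following result.

\begin{prop}\label{prop:measure}
Let $m$ be a weight on $X$. Then there exists a topological measure $\mu$ on $X$,
with values in $\{0,\hf,1\}$, that is preserved by every homeomorphism that preserves
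$m$. If $m$ takes values in $\{0,1\}$ then $\mu$ is simple.
\end{prop}

Let $K$ be a subcontinuum of $X$. Since $X$ is locally connected, the components of
$X\setminus K$ are open. We define:
\begin{equation}\label{eq:w}
w(K)=1-\sum_C m(C),
\end{equation}
where $C$ runs over these components. By~(P), $w(K)\in\{0,\hf,1\}$, and clearly
$w(X)=1$. The next two lemmas show that $w$ also satisfies a packing inequality and a
covering inequality.

\begin{lem}\label{lem:pack}
If $K_1,\ldots,K_n$ are pairwise disjoint subcontinua of $X$ then
$\sum_{i=1}^n w(K_i)\leq 1$.
\end{lem}

\begin{proof}
For $i\neq j$, let $C_{ij}$ be the component of $X\setminus K_i$ that contains $K_j$.
If $C$ is any component of $X\setminus K_i$, its boundary is non-empty and is
contained in $K_i$, so $K_i\cup C$ is connected. Hence $X\setminus C_{ij}$, which is
the union of $K_i$ and the other components, is connected. It contains $K_i$ and is
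disjoint from $K_j$, and so it lies in $C_{ji}$. Using~(C), we thus have:
\begin{equation}\label{eq:pair}
C_{ij}\cup C_{ji}=X\quad\text{and}\quad m(C_{ij})+m(C_{ji})\geq 1.
\end{equation}
Since $w(K_i)\leq 1-m(C_{ij})$, it follows that $w(K_i)+w(K_j)\leq 1$ for all
$i\neq j$. So if the lemma is false, $w$ takes the value $\hf$ on three of the given
continua, $K_1$, $K_2$ and $K_3$ say.

Let $i,j\in\{1,2,3\}$ be distinct. Both $m(C_{ij})$ and $m(C_{ji})$ are at most
$\hf$, so they are equal to $\hf$ by~(\ref{eq:pair}). As $w(K_i)=\hf$, just one
component $C_i$ of $X\setminus K_i$ has non-zero weight, and hence $C_{ij}=C_i$ for
both values of $j$. By~(\ref{eq:pair}), the three closed sets $X\setminus C_i$ are
pairwise disjoint. Choose pairwise disjoint open neighbourhoods $W_i$ of these sets.
Then $W_i\cup C_i=X$, so $m(W_i)\geq\hf$ for $i=1,2,3$ by~(C). This
contradicts~(P).
\end{proof}

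\begin{lem}\label{lem:cover}
Let $(K_v)_{v\in\mathcal V}$ be a finite family of subcontinua that covers $X$, and
suppose that no point belongs to $K_v$ for three distinct indices $v$. Then
$\sum_{v\in\mathcal V} w(K_v)\geq 1$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the graph with vertex set $\mathcal V$ in which distinct vertices $u$
and $v$ are joined by an edge if $K_u\cap K_v\neq\varnothing$. It is connected
because $X$ is. We claim that $\Gamma$ is a tree. If not, choose a maximal tree $T$
of $\Gamma$, an edge $e'$ that is not in $T$, and an edge $e$ of $T$ that lies on the
cycle of $T\cup e'$. Removing $e$ splits $T$ into two subtrees. Let $A$ and $B$ be
the unions of the $K_v$ over the vertices of these subtrees. Then $A$ and $B$ are
continua, and $A\cup B=X$. Further, $A\cap B$ is the union of the sets $K_u\cap K_v$,
where $uv$ runs over the edges of $\Gamma$ that join the two subtrees. These sets are
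closed and non-empty, and they are pairwise disjoint by hypothesis. There are at
least two of them, arising from $e$ and $e'$. So $A\cap B$ is not connected, which
contradicts the unicoherence of $X$ and proves the claim.

If $e$ is an edge incident with $v$, let $B(v,e)$ be the union of the $K_u$, where
$u$ runs over the vertices that are separated from $v$ by $e$. For fixed $v$, the
sets $B(v,e)$ are closed, they cover $X\setminus K_v$, and they are pairwise disjoint
since $\Gamma$ is a tree. So each component of $X\setminus K_v$ lies in exactly one
of them. Let $s(v,e)$ be the sum of the weights of the components that lie in
$B(v,e)$. Then $w(K_v)=1-\sum_{e} s(v,e)$, the sum being over the edges incident with
$v$.

Let $e=uv$ be an edge. It is the only edge that joins the two components of
$\Gamma\setminus e$, so $B(u,e)\cap B(v,e)=K_u\cap K_v$. Hence
$B(u,e)\setminus K_u$ and $B(v,e)\setminus K_v$ are disjoint. The open sets that
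contribute to $s(u,e)$ and $s(v,e)$ thus form a pairwise disjoint family, and
$s(u,e)+s(v,e)\leq 1$ by~(P). Since $\Gamma$ has $|\mathcal V|-1$ edges, we conclude
that:
\begin{equation*}
\sum_{v\in\mathcal V} w(K_v)=|\mathcal V|-\sum_{e=uv}\bigl(s(u,e)+s(v,e)\bigr)\geq 1.
\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:measure}]
If $U$ is open, let $\mu(U)$ be the maximum of $\sum_i w(K_i)$, taken over the finite
families $(K_i)$ of pairwise disjoint subcontinua of $U$, including the empty family.
By Lemma~\ref{lem:pack}, $\mu(U)\in\{0,\hf,1\}$. We have $\mu(\varnothing)=0$ and
$\mu(X)=1$, and $\mu$ is monotone on open sets. It also has the following properties,
where $U$ and $V$ are open.
\begin{enumerate}[(i)]
\item If $U\cap V=\varnothing$ then $\mu(U\cup V)=\mu(U)+\mu(V)$. This is because
each subcontinuum of $U\cup V$ lies in $U$ or in $V$.
\item There is an open set $U'$ such that $\overline{U'}\subset U$ and
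$\mu(U')=\mu(U)$. It suffices to take a small neighbourhood of the union of a family
that realises the maximum.
\item If $U\cup V=X$ then $\mu(U)+\mu(V)\geq 1$. Indeed, every point has a closed,
connected neighbourhood that lies in $U$ or in $V$. By compactness, $X=A\cup B$,
where $A\subset U$ and $B\subset V$ are finite unions of continua. Let
$A_1,\ldots,A_r$ and $B_1,\ldots,B_s$ be the components of $A$ and $B$ respectively.
The family $(A_1,\ldots,A_r,B_1,\ldots,B_s)$ satisfies the hypotheses of
Lemma~\ref{lem:cover}, and so
$\mu(U)+\mu(V)\geq\sum_i w(A_i)+\sum_j w(B_j)\geq 1$.
\end{enumerate}

If $K$ is closed, set $\mu(K)=1-\mu(X\setminus K)$. The only sets that are both open
and closed are $\varnothing$ and $X$, for which the two definitions agree. So~(T1)
holds. We claim that for every closed set $K$:
\begin{equation}\label{eq:outer}
\mu(K)=\min\{\mu(U)\mid\text{$U\supset K$, $U$ open}\}.
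\end{equation}
If $U\supset K$ is open then $U\cup(X\setminus K)=X$, so $\mu(U)\geq\mu(K)$ by~(iii).
On the other hand, by~(ii) there is an open set $V$ such that
$\overline V\subset X\setminus K$ and $\mu(V)=1-\mu(K)$. The open set
$U=X\setminus\overline V$ contains $K$ and is disjoint from $V$, so
$\mu(U)\leq 1-\mu(V)=\mu(K)$ by~(i). This proves the claim.

Condition~(T2) is an immediate consequence of~(\ref{eq:outer}), and~(T4) follows from
it by taking complements. Let $K$ and $L$ be disjoint closed sets. Since $\mu$ is
monotone on open sets, we may choose disjoint open neighbourhoods $U$ of $K$ and $V$
of $L$ that are small enough for $U$, $V$ and $U\cup V$ to realise the minimum
in~(\ref{eq:outer}) for $K$, $L$ and $K\cup L$ respectively. Then~(T3) follows
from~(i).

So $\mu$ is a topological measure. Its definition involves no choices, so it is
preserved by every homeomorphism that preserves $m$. Finally, if $m$ takes values in
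$\{0,1\}$ then so do $w$ and $\mu$.
\end{proof}

\section{The fibres of maps to one-dimensional spaces}\label{sec:fibres}

In this section, we prove Theorems~\ref{th:main} and~\ref{th:equiv} and
Proposition~\ref{prop:periodic}. We shall use the following special case of a theorem
of Ostrand~\cite{Os}: if $Y$ is a compact metric space of dimension at most one and
$\varepsilon>0$, then $Y$ may be covered by two finite families, each of which
consists of pairwise disjoint open sets of diameter less than $\varepsilon$.

\begin{prop}\label{prop:fibre}
Let $\mu$ be a topological measure on a continuum $X$ with values in $\{0,\hf,1\}$,
and let $f\colon X\to Y$ be a continuous map to a compact metric space of dimension
at most one. Then $\mu(f^{-1}(y))\geq\hf$ for some $y\in Y$.
\end{prop}

\begin{proof}
For each $n\geq 1$, apply Ostrand's theorem with $\varepsilon=1/n$. By
Remarks~\ref{rem:basic}(a) and~(b), some member $V_n$ of one of the two families
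satisfies $\mu(f^{-1}(V_n))>0$, and hence $\mu(f^{-1}(V_n))\geq\hf$. A subsequence of
the sets $V_n$ converges to a point $y$. Since $f$ is a closed map, every open
neighbourhood of $f^{-1}(y)$ contains $f^{-1}(V_n)$ for some $n$. The result follows
from Remarks~\ref{rem:basic}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
By Aarnes's representation theorem, (b) implies~(a), and clearly~(a) implies~(c).
Lemma~\ref{lem:pingpong} shows that~(c) implies~(d), and that $G$ contains $\F$
if~(d) does not hold. By Propositions~\ref{prop:weight}(a) and~\ref{prop:measure},
(d) implies~(b). So the first four conditions are equivalent.

If~(b) holds then by Proposition~\ref{prop:fibre}, each map as in~(e) has a fibre of
measure at least $\hf$. By~(T3), this fibre is not thrice displaceable. So~(b)
implies~(e).

Finally, suppose that~(d) does not hold, and let $U_i$ and $g_i$ be as in
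Lemma~\ref{lem:pingpong}. Choose a metric $d$ on $X$ of diameter $1$, and let $Y$ be
the tripod obtained from three copies of $[0,1]$ by identifying their origins. Let
$f\colon X\to Y$ send $x\in U_i$ to the point $d(x,X\setminus U_i)$ of the $i$th
copy, and send all other points to the origin. This map is continuous. If $L$ is a
fibre of $f$ then for each $i$, either $L\subset U_i$, in which case we set $h_i=1$,
or $L\subset X\setminus U_i$, in which case we set $h_i=g_i$. By~(\ref{eq:flip}),
$h_iL\subset U_i$ in both cases. So every fibre of $f$ is thrice displaceable,
and~(e) does not hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $G$ does not contain $\F$ then conditions~(a) and~(b) of Theorem~\ref{th:equiv}
hold.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
Let $G$ be periodic. Suppose that $U_1$ and $U_2$ are disjoint open sets, and that
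$U_i\cup g_iU_i=X$ for $i=1,2$. By~(\ref{eq:flip}), we have:
\begin{equation*}
g_1g_2U_1\subset g_1g_2(X\setminus U_2)\subset g_1U_2\subset U_1.
\end{equation*}
Since $g_1g_2$ is of finite order, all of these inclusions are equalities. So
$U_1=X\setminus U_2$, which contradicts the connectedness of $X$.
Propositions~\ref{prop:weight}(b) and~\ref{prop:measure} now yield an invariant
simple topological measure. By Proposition~\ref{prop:fibre}, each of the maps in the
statement has a fibre of measure $1$, and by~(T3), this fibre meets each of its
translates.
\end{proof}

\section{Actions on the Hilbert cube}\label{sec:cube}

To prove the converse of Theorem~\ref{th:main}, we coinduce an action of a free
subgroup on a disc.

\begin{proof}[Proof of Theorem~\ref{th:cube}]
By Theorem~\ref{th:main}, (a) implies~(b). Since $Q$ is a contractible Peano
continuum, it is unicoherent, so~(b) implies~(c).

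Suppose that $G$ contains $\F$. Then it also contains a free group $F$ with basis
$g_1,g_2,g_3$. Let $D$ be the closed unit disc in $\mathbb C$, and let $V_1,V_2,V_3$
be pairwise disjoint open subsets of $D$, each of which meets $\partial D$. For each
$i$, choose a hyperbolic M\"obius transformation of $D$ both of whose fixed points
lie in $V_i$. A sufficiently large power of it sends $D\setminus V_i$ into $V_i$.
Letting $g_i$ act as this power, we obtain an action of $F$ on $D$ for which
$V_i\cup g_iV_i=D$ for $i=1,2,3$. Let
\begin{equation*}
Z=\{\varphi\colon G\to D\mid\text{$\varphi(fg)=f\varphi(g)$ for all $f\in F$ and
$g\in G$}\},
\end{equation*}
equipped with the product topology and with the action of $G$ defined by
$(h\varphi)(g)=\varphi(gh)$. Let $X=Z\times Q$, where $G$ acts trivially on the
second factor. The space $Z$ is a product of copies of $D$ indexed by the countable
set $F\backslash G$, and so $X$ is homeomorphic to $Q$.

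The map $\pi\colon X\to D$ given by $\pi(\varphi,q)=\varphi(1)$ is continuous and
$F$-equivariant. So the open sets $U_i=\pi^{-1}(V_i)$ are pairwise disjoint, and
$U_i\cup g_iU_i=X$ for $i=1,2,3$. By Lemma~\ref{lem:pingpong}, $G$ preserves no
quasi-state on $X$. Hence~(c) implies~(a).
\end{proof}

\section{Groups that contain a Morse--Smale diffeomorphism}\label{sec:ms}

In this section, we prove Theorem~\ref{th:ms} by adapting the ping-pong argument of
Tits~\cite{T}. A \emph{minimal set} is a non-empty, closed, invariant set in which
every orbit is dense. Recall that the chain recurrent set $R(g)$ of a homeomorphism
$g$ of a compact metric space is $g$-invariant, that it contains the $\alpha$- and
$\omega$-limit sets of all points, and that $R(g^n)=R(g)$ for all $n\geq 1$
(see~\cite{C}). If $g$ is a Morse--Smale diffeomorphism then $R(g)$ is finite. The
following lemma is a consequence of the classical fact that factor maps between
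minimal systems are semi-open. We include a proof.

\begin{lem}\label{lem:move}
Let $G$ act minimally on a compact metric space $M$, let $P\subset M$ be finite and
non-empty, and let $O\subset M$ be open and dense. Then $hP\subset O$ for some
$h\in G$.
\end{lem}

\begin{proof}
Let $P=\{p_1,\ldots,p_r\}$, let $Y\subset M^r$ be a minimal set contained in the
closure of the orbit of $(p_1,\ldots,p_r)$, and let $\pi_i\colon Y\to M$ be the $i$th
projection. It is surjective since $M$ is minimal. Given a non-empty open subset $V$
of $Y$, choose a closed set $E\subset V$ with non-empty interior in $Y$. Finitely
many translates of $E$ cover $Y$, so finitely many translates of the closed set
$\pi_i(E)$ cover $M$. Hence $\pi_i(E)$ has non-empty interior, and so it meets $O$.
Thus each $\pi_i^{-1}(O)$ is open and dense in $Y$, and $Y$ meets the open set $O^r$.
The same is therefore true of the orbit of $(p_1,\ldots,p_r)$.
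\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ms}]
Let $g\in G$ be such that $R(g)$ is finite, and suppose that $G$ has an infinite
minimal set $M$. We shall show that $G$ contains $\F$. All neighbourhoods and
interiors will be taken in $M$. The set of isolated points of $M$ is open and
invariant. If it were non-empty, it would be equal to $M$, and $M$ would be finite.
So $M$ has no isolated points.

Replacing $g$ by a power, we may suppose that it fixes $R(g)$ pointwise. Let
$P=R(g)\cap M$. If $x\in M$ then the accumulation points of the sequence
$(g^nx)_{n\geq 0}$ lie in the finite set $P$ of fixed points. So the distance between
consecutive terms tends to zero, and the sequence converges to a point of $P$. The
same holds for $(g^{-n}x)_{n\geq 0}$. Choose pairwise disjoint closed neighbourhoods
$N_p$ of the points $p\in P$. If the whole $g$-orbit of a point $x$ lies in $N_p$
then it converges to $p$ in both directions, so $x$ is chain recurrent, and $x=p$.
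Hence:
\begin{equation}\label{eq:isolated}
\bigcap_{n\in\Z}g^nN_p=\{p\}.
\end{equation}

For $p\in P$ and $l\geq 0$, let
$E_{p,l}=\{x\in M\mid\text{$g^nx\in N_p$ for all $n\geq l$}\}$. If $x_j\in E_{p,l}$
and $n_j\to+\infty$ then every accumulation point of $(g^{n_j}x_j)$ has its whole
$g$-orbit in $N_p$. So by~(\ref{eq:isolated}), $g^n$ converges to $p$ uniformly on
$E_{p,l}$ as $n\to+\infty$. The sets $E_{p,l}$ are closed and they cover $M$, so by
Baire's theorem, the union $O^+$ of their interiors is dense in $M$. Define $O^-$ in
the same way using $g^{-1}$, and let $O=(O^+\cap O^-)\setminus P$. Then $O$ is open
and dense in $M$. Further, if $E\subset O$ is compact and $W$ is a neighbourhood of
$P$ then:
\begin{equation}\label{eq:attract}
\text{$g^nE\subset W$ for all $n\in\Z$ such that $|n|$ is sufficiently large.}
\end{equation}

By Lemma~\ref{lem:move}, there exists $h\in G$ such that $hP\subset O$. For each
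$p\in P$, the sequences $hg^{n}h^{-1}p$ and $hg^{-n}h^{-1}p$ converge to points of
$hP$ as $n\to+\infty$. So for large $n$, the element $k=hg^nh^{-1}$ satisfies
$kP\cup k^{-1}P\subset O$. Since $O\cap P=\varnothing$, we may choose a closed
neighbourhood $W$ of $P$ such that $E=kW\cup k^{-1}W$ is contained in $O$ and is
disjoint from $W$. By~(\ref{eq:attract}), there exists $N\geq 1$ such that
$g^nE\subset W$ whenever $|n|\geq N$. Let $a=g^N$ and $b=kg^Nk^{-1}$. For all
$n\neq 0$, we have:
\begin{equation*}
a^n(kW)\subset W\quad\text{and}\quad b^nW\subset kW.
\end{equation*}
The sets $W$ and $kW$ are non-empty and disjoint. So $a$ and $b$ are of infinite
order, and by the ping-pong lemma, they generate a free group of rank two.

For the last part of the statement, note that minimal sets exist by compactness, and
that the uniform probability measure on a finite minimal set is invariant.
\end{proof}

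\section{A proof of the theorem of Duchesne and Monod}\label{sec:dendrite}

If $X$ itself is one-dimensional, the topological measure of Theorem~\ref{th:main}
has an atom, and this gives rise to a finite orbit.

\begin{proof}[Proof of Theorem~\ref{th:dm}]
Let $G$ be a group that does not contain $\F$ and that acts on a dendrite $X$. A
dendrite is unicoherent and has dimension at most one~\cite[\S51]{K}. By
Theorem~\ref{th:main}, $G$ preserves a topological measure $\mu$ with values in
$\{0,\hf,1\}$. Applying Proposition~\ref{prop:fibre} to the identity map of $X$, we
obtain a point $x$ such that $\mu(\{x\})\geq\hf$. The same inequality holds for every
point of the orbit of $x$, so by~(T3), this orbit has at most two points.
\end{proof}

\end{document}
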